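\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Elementary proofs of Fourier decay]{Elementary proofs of polynomial Fourier decay for fractal measures and their pushforwards}
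\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baker and Banaji that non-linear pushforwards of stationary measures for countable fibre product iterated function systems have polynomial Fourier decay. The large deviation bounds, Frostman estimates and counts of exceptional frequencies in earlier proofs are replaced by one inequality for products of cosines, which comes from an injective coding of frequencies by integers. We also reprove polynomial Fourier decay for all self-conformal measures of non-affine analytic systems on the line, without spectral gap, renewal or sum-product estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}

For a Borel probability measure $\mu$ on $\R$, put
\[
\widehat{\mu}(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x).
\]
One says that $\mu$ has \emph{polynomial Fourier decay} if $|\widehat\mu(\xi)|\le C|\xi|^{-\eta}$ for some $C,\eta>0$ and all $\xi\ne0$. This property has consequences for normal numbers, sets of uniqueness and Fourier restriction; see \cite[Section~2]{BB}.

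By an iterated function system (IFS) we mean a finite family $\Phi=\{\varphi_a\}_{a\in\A}$ of contractions of $[0,1]$ with no common fixed point. Each strictly positive probability vector $\p=(p_a)_{a\in\A}$ determines a unique probability measure with $\mu=\sum_a p_a\,\varphi_a\mu$, called the stationary measure. It is \emph{self-similar} if the maps are similarities, and \emph{self-conformal} if they are $C^{1+\alpha}$ with non-vanishing derivatives.

The Fourier transform of the middle third Cantor measure does not tend to zero. Kaufman \cite{Kau} discovered that its images under $C^2$ maps with non-vanishing second derivative nevertheless have polynomial Fourier decay. Chang and Gao \cite{CG} and Mosquera and Shmerkin \cite{MS} treated homogeneous self-similar measures. Homogeneity was removed independently by Baker and Banaji \cite{BB} and by Algom, Chang, Wu and Wu \cite{ACWW}, who obtained the following theorem.

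\begin{thm}\label{t:analytic}
If $\mu$ is a self-similar measure on $[0,1]$ and $F\colon[0,1]\to\R$ is analytic and not affine, then $F\mu$ has polynomial Fourier decay.
\end{thm}

Systems that are not conjugate to self-similar ones were studied by Algom, Rodriguez Hertz and Wang \cite{AHW} and by Baker and Sahlsten \cite{BS}, using spectral gaps for transfer operators. Their results were combined with Theorem~\ref{t:analytic} in \cite{AHW,ACWW,BB} to give the next statement.

\begin{thm}\label{t:conformal}
Let $\Phi$ be an IFS of analytic maps with non-vanishing derivatives, not all of them affine. Then all self-conformal measures for $\Phi$ have polynomial Fourier decay.
\end{thm}

The main purpose of this paper is to give a simple proof of the general pushforward theorem of \cite{BB}, which is Theorem~\ref{t:main} below and which implies Theorem~\ref{t:analytic}. We also prove the non-conjugate case of Theorem~\ref{t:conformal} directly, so that none of the three theorems relies on an earlier Fourier decay result.

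\subsection{Non-linear pushforwards of fractal measures}

We write points of $[0,1]^{d+1}$ as $(x,y)$, with $x\in[0,1]^d$ and $y\in[0,1]$. The following class of countable IFSs (CIFSs) was introduced in \cite{BB}.

\begin{definition}
Let $\{\psi_j\}_{j\in J}$ be a countable family of contractions of $[0,1]^d$. For each $j$, let $\{\gamma_{l,j}\}_{l\in L_j}$ be a countable family of contracting similarities of $[0,1]$. The maps $(x,y)\mapsto(\psi_j(x),\gamma_{l,j}(y))$ form a \emph{fibre product CIFS} if their Lipschitz constants have supremum less than $1$, and for at least one $j$ the attractor of $\{\gamma_{l,j}\}_{l\in L_j}$ has more than one point.
\end{definition}

We index these maps by a single alphabet $\A$ and write
\[
\varphi_a(x,y)=(\psi_a(x),\gamma_a(y)),\qquad \gamma_a(y)=r_ay+t_a,\qquad 0<|r_a|<1.
\]
The last condition of the definition provides letters $a,b$ such that $\psi_a=\psi_b$ while $\gamma_a$ and $\gamma_b$ have different fixed points. The stationary measure is defined as before. It is the law of $\lim_n\varphi_{a_1}\circ\cdots\circ\varphi_{a_n}(0)$, where the letters $a_i$ are independent with law $\p$.

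\begin{thm}\label{t:main}
Let $\mu$ be the stationary measure for a fibre product CIFS and a strictly positive probability vector $\p$, and suppose that
\begin{equation}\label{e:moment}
\sum_{a\in\A}p_a|r_a|^{-\tau}<\infty\quad\text{for some }\tau>0.
\end{equation}
There exist $C>0$ and $\eta\in(0,1/4]$ such that the following statements hold whenever $F\colon[0,1]^{d+1}\to\R$, $\partial_yF$ and $\partial_y^2F$ are continuous.
\begin{enumerate}
\item[(i)] If $0<m\le|\partial_y^2F|\le M$ on $[0,1]^{d+1}$, then
\[
|\widehat{F\mu}(\xi)|\le C\,(M/m)^{4\eta}\,(m|\xi|)^{-\eta}\quad\text{for all }\xi\neq0.
\]
\item[(ii)] If $\partial_y^2F$ has no zero on $\supp\mu$, then there is $C_F>0$ such that $|\widehat{F\mu}(\xi)|\le C_F|\xi|^{-\eta}$ for all $\xi\ne0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.4]{BB} in full. There $F$ is $C^2$, and the bound in (i) is
\[
C(1+M_1+M_1^{-\kappa}+M)(1+m^{-\kappa})|\xi|^{-\eta},\qquad M_1=\max|\partial_yF|.
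\]
Since $M^{4\eta}\le 1+M$, our bound implies this one with $\kappa=5\eta$. Taking the base to be the single map $x\mapsto x/2$ shows that Theorem~\ref{t:main} also applies to finite or countable systems of similarities on the line.

The earlier proofs follow Kaufman's scheme. One shows that the Fourier transform is small outside a sparse set of frequencies, and then uses a Frostman estimate to show that this set is seldom hit. In \cite{BB} the first step is a long Erd\H{o}s--Kahane count, carried out on the intersection of four large deviation events. The argument of \cite{ACWW}, for finite self-similar systems, takes this step from a theorem of Tsujii \cite{Tsujii}. The higher-dimensional results of Banaji and Yu \cite{BY} take it from Khalil's flattening theorem \cite{Khalil}.

We keep two ingredients of this work. One is the linearisation of $F$ from \cite{Kau,MS}. The other is the disintegration of $\mu$ into infinite convolutions, which is due to Galicer, Saglietti, Shmerkin and Yavicoli \cite{GSSY} and was developed in \cite{ABS,BB}. Everything else is replaced by Lemma~\ref{l:cosine}. That lemma descends from the observation of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane} that the fractional parts of a lacunary sequence determine the frequency. What is new is its form. Its right-hand side is a product with one factor for each scale, and in our disintegration these factors are independent. They can therefore be averaged directly, and unusually small contraction ratios need no separate treatment.

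\subsection{Structure of the paper}
Section~\ref{s:analytic} proves Theorems~\ref{t:analytic} and~\ref{t:conformal}, assuming Theorem~\ref{t:main}. Section~\ref{s:main} contains the whole proof of Theorem~\ref{t:main}. It uses nothing from Section~\ref{s:analytic} and can be read first. Section~\ref{s:future} poses two questions.

\subsection{Notation}
We put $e(y)=e^{-2\pi iy}$. Both $X\preceq Y$ and $X=\OO(Y)$ mean $|X|\le CY$, and $X\approx Y$ means $X\preceq Y\preceq X$. Implied constants may depend on the system and on $\p$. For a word $w=a_1\cdots a_n$ we write $\varphi_w=\varphi_{a_1}\circ\cdots\circ\varphi_{a_n}$ and $p_w=p_{a_1}\cdots p_{a_n}$, and define $\psi_w$, $\gamma_w$ and $r_w$ in the same way. A \emph{random word} of a given length takes the value $w$ with probability $p_w$.

\section{Proof of Theorems \ref{t:analytic} and \ref{t:conformal}}\label{s:analytic}

In this section $\Phi$ is a finite analytic IFS with $0<r_{\min}\le|\varphi_a'|\le r_{\max}<1$, and $\mu$ is a stationary measure for it. Put $h_w=\varphi_w''/\varphi_w'=(\log|\varphi_w'|)'$. The chain rule gives
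\begin{equation}\label{e:chain}
h_{uv}=(h_u\circ\varphi_v)\,\varphi_v'+h_v.
\end{equation}
Iterating \eqref{e:chain} expresses $h_w$ as a sum of geometrically decaying terms, so $h_w=\OO(1)$ uniformly in $w$. Hence $|\varphi_w'|\approx\|\varphi_w'\|_\infty$ and $\varphi_w''=\OO(\|\varphi_w'\|_\infty)$. Differentiating the sum then gives $h_w'=\OO(1)$.

For $\delta\in(0,1)$, let $\W(\delta)$ be the set of words $w$ with $\|\varphi_w'\|_\infty\le\delta$ that have no proper prefix with this property. Then
\begin{equation}\label{e:cut}
\mu=\sum_{w\in\W(\delta)}p_w\,\varphi_w\mu,\qquad\text{and}\qquad|\varphi_w'|\approx\delta\quad\text{for }w\in\W(\delta).
\end{equation}

\subsection{Proof of Theorem \ref{t:analytic}}

The following lemma is standard. Compare \cite[Proposition~2.2]{FL} and Leclerc's tree lemma \cite[Lemma~2.5.7]{Leclerc}.

\begin{lemma}\label{l:tree}
Let $k\in\N\cup\{\infty\}$, and let $X$ be a real measurable function of $k$ independent random words $B_1,B_2,\dots$ of length $L$. Suppose that $c,r\in(0,1)$ and words $u_0,u_1$ of length $L$ have the following property for all $0\le i<k$: if two sequences of words agree in their first $i$ places and have $u_0$ and $u_1$ respectively in place $i+1$, then the two values of $X$ differ by at least $cr^i$. Then
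\[
\PP(X\in I)\preceq(|I|+r^k)^s\quad\text{for every interval }I,
\]
where $s>0$ and the implied constant depend only on $c,r,p_{u_0},p_{u_1}$.
\end{lemma}

\begin{proof}
Define $s$ by $r^s=1-\min\{p_{u_0},p_{u_1}\}$. We may assume $0<|I|<c$. Let $j\le k$ be the largest integer with $|I|<cr^j$. For $i<j$ and any values of $B_1,\dots,B_i$, one of the choices $B_{i+1}=u_0$ and $B_{i+1}=u_1$ makes $X\in I$ impossible. Hence $\PP(X\in I)\le r^{sj}$, and $r^j\preceq|I|+r^k$.
\end{proof}

Choose letters $a,b$ whose maps have different fixed points, and $L$ so large that $u_0=a^L$ and $u_1=b^L$ give disjoint images of $[0,1]$. Lemma~\ref{l:tree}, with $X=\lim_n\varphi_{B_1\cdots B_n}(0)$ and $r=r_{\min}^L$, yields
\begin{equation}\label{e:frostman}
\mu(I)\preceq|I|^s\quad\text{for every interval }I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:analytic}]
We argue as in \cite[Section~3]{BB}, allowing constants to depend on $F$. The zero set $Z$ of $F''$ is finite, and by Theorem~\ref{t:main} we may assume it is non-empty. By analyticity, $|F''(x)|\succeq\dist(x,Z)^k$ for some $k\in\N$.

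Apply \eqref{e:cut}. The words for which $\varphi_w([0,1])$ comes within distance $\delta$ of $Z$ have total weight $\OO(\delta^s)$, by \eqref{e:frostman}. The others satisfy $\delta^{k+2}\preceq|(F\circ\varphi_w)''|\preceq1$. Theorem~\ref{t:main}(i) therefore gives
\[
|\widehat{F\mu}(\xi)|\preceq\delta^s+\delta^{-5(k+2)\eta}|\xi|^{-\eta}.
\]
For $|\xi|>1$, take $\delta=|\xi|^{-1/(10(k+2))}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:conformal}}

In the non-conjugate case we follow the strategy of averaging, flattening and separation formulated by Baker, Khalil and Sahlsten \cite{BKS}, and give elementary proofs of its two inputs.

The first input is a special case of the flattening theorems of Rossi and Shmerkin \cite{RS} and Khalil \cite{Khalil}, which rest on inverse theorems. Our proof borrows from Hochman \cite{Hochman} the idea of applying the Berry--Esseen theorem to small pieces of a repeated convolution. We need two classical facts about a sum $Z$ of $n$ independent centred random variables, each confined to an interval of length $\sigma$.
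\begin{itemize}
\item The distribution function of $Z$ is uniformly within $\OO(\sigma/\sqrt{\Var Z})$ of that of the centred Gaussian with the same variance (Berry--Esseen \cite[Section~XVI.5]{Feller}).
\item $\PP(|Z|\ge t)\le2\exp(-2t^2/(n\sigma^2))$ for $t\geq 0$ (Hoeffding \cite{Hoe}).
\end{itemize}

\begin{lemma}\label{l:flat}
For all $c,\epsilon\in(0,1)$ there exist $n\in\N$ and $C>0$ such that the following holds. If $g\colon[0,1]\to[-1,1]$ is $C^1$ with $c\le|g'|\le1$, and $\nu=g\mu$, then
\[
\sum_{j\in\Z,\ |j|\le T}\ \max_{[j,j+1]}|\widehat\nu|^{2n+1}\le CT^\epsilon\quad\text{for all }T\ge1.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $c$. Let $S$ be the sum of $n\ge2$ independent samples from $\nu$, and let $Q(\sigma)=\sup_x\PP(x\le S\le x+\sigma)$.

Fix $\sigma\in(0,1)$ and put $R=\sigma\sqrt n$. By \eqref{e:cut}, $\nu$ is an average of the pieces $(g\circ\varphi_w)\mu$ with $w\in\W(\sigma)$. Each piece is supported in an interval of length $\sigma$, and has variance $\approx\sigma^2$ because $\mu$ is not a point mass. Generate each sample by choosing first a piece and then a point. Write $S=A+Z$, where $A$ is the sum of the means of the chosen pieces. Conditionally on the pieces, the two facts above give
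\[
\PP(Z\in I)\preceq n^{-1/2}\quad\text{if }|I|=\sigma,\qquad\PP(|Z|\ge jR)\le2e^{-2j^2}\quad\text{if }j\ge0.
\]
In particular $|Z|<R$ with conditional probability at least $1/2$. So $A$ lies in any given interval of length $R$ with probability at most $6Q(R)$.

If $A-x\in[jR,(j+1)R)$ and $S\in[x,x+\sigma]$, then $|Z|\ge(|j|-2)R$. Summing over $j\in\Z$ gives
\[
Q(\sigma)\preceq Q(R)\sum_{j\in\Z}\min\big\{n^{-1/2},e^{-2(|j|-2)_+^2}\big\}\preceq\frac{\log n}{\sqrt n}\,Q(\sigma\sqrt n),
\]
with constants independent of $n$ and $\sigma$. Fix $n$ so large that $Q(\sigma)\le n^{-(1-\epsilon)/2}Q(\sigma\sqrt n)$, and from now on let constants depend on $n$. Iteration gives $Q(\sigma)\preceq\sigma^{1-\epsilon}$ for $\sigma\le 1$.

If $S'$ is an independent copy of $S$, then $|\widehat\nu(t)|^{2n}=\E\,e(t(S-S'))$. Integrating against $(1-|t|/(2T))_+$, whose Fourier transform is the Fej\'er kernel, we obtain
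\[
\int_{-T}^T|\widehat\nu|^{2n}\preceq T\,\E\min\{1,(T|S-S'|)^{-2}\}\preceq T\,Q(1/T)\preceq T^\epsilon.
\]
Finally, $\widehat\nu$ is $2\pi$-Lipschitz. If $b$ is the maximum of $|\widehat\nu|$ on $[j,j+1]$, then $|\widehat\nu|\ge b/2$ on a subinterval of length $b/(4\pi)$. Hence $b^{2n+1}\preceq\int_j^{j+1}|\widehat\nu|^{2n}$, and the lemma follows on summing over $j$.
\end{proof}

The second input is non-concentration of $h_w$. Tree lemmas were used in place of spectral gaps by Leclerc \cite{Leclerc} and by Leclerc, Paukkonen and Sahlsten \cite{LPS}, there together with sum-product estimates. Related arguments appear in \cite{BD,LS}. We call $\Phi$ \emph{conjugate to self-similar} if some analytic diffeomorphism $G$ of $[0,1]$ makes all the maps $G\circ\varphi_a\circ G^{-1}$ affine. These maps are then contractions, since their iterates shrink $[0,1]$ to a point.

\begin{lemma}\label{l:nonconc}
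Suppose that $\Phi$ is not conjugate to self-similar. There exist $L\in\N$ and $s>0$ such that a random word $w$ of length $kL$ satisfies
\[
\PP(h_w(x)\in I)\preceq(|I|+r_{\min}^{kL})^s,
\]
uniformly in $k\in\N$, $x\in[0,1]$ and intervals $I$.
\end{lemma}

\begin{proof}
Fix a letter $a$, and let $\alpha$ be the derivative of $\varphi_a$ at its fixed point. Koenigs' theorem \cite[Theorem~8.2]{Milnor} gives a real analytic $G$ near that point with $G'\ne0$ and $G\circ\varphi_a=\alpha G$. The formula $G=\alpha^{-m}G\circ\varphi_{a^m}$, with $m$ large, extends $G$ to $[0,1]$ with the same properties. Put $H=G''/G'$. Then $H=(H\circ\varphi_{a^m})\varphi_{a^m}'+h_{a^m}$ for all $m$, so \eqref{e:chain} gives
\begin{equation}\label{e:H}
h_{va^m}=H+\OO(r_{\max}^m)\quad\text{uniformly over all words }v.
\end{equation}
For $b\in\A$, consider the analytic function
\[
\Delta_b=(H\circ\varphi_b)\varphi_b'+h_b-H=\big(\log|(G\circ\varphi_b)'/G'|\big)'.
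\]
If all the $\Delta_b$ vanished identically, then $G$, rescaled to have image $[0,1]$, would conjugate $\Phi$ to a self-similar system. So some $\Delta_b$ has finitely many zeros. Since $\supp\mu$ is infinite, there is a word $z$ such that $\varphi_z([0,1])$ contains none of them.

Let $u_0=a^{m+1}z$ and $u_1=a^mbz$. By \eqref{e:chain} and \eqref{e:H}, for all words $v,v'$,
\[
h_{v'u_1}-h_{vu_0}=(\Delta_b\circ\varphi_z)\varphi_z'+\OO(r_{\max}^m).
\]
Fix $m$ so large that this has modulus at least some $c>0$ on $[0,1]$. By \eqref{e:chain} again, appending a common suffix of length $l$ to both words leaves a difference of modulus at least $cr_{\min}^l$. Now apply Lemma~\ref{l:tree} to $X=h_{B_k\cdots B_1}(x)$, where $L$ is the common length of $u_0$ and $u_1$ and $r=r_{\min}^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conformal}]
Suppose first that $G$ conjugates $\Phi$ to a self-similar system. Then $G\mu$ is self-similar, and $G^{-1}$ is not affine because some $\varphi_a$ is not. Theorem~\ref{t:analytic} applies to $\mu=G^{-1}(G\mu)$.

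Now suppose there is no such conjugacy. Choose $s\in(0,1]$ for which both \eqref{e:frostman} and Lemma~\ref{l:nonconc} hold. Let $|\xi|$ be large, put $\delta=|\xi|^{-2/3}$, and let $k$ be the largest integer with $r_{\min}^{kL}\ge|\xi|^{-1/10}$. Choose independently a point $X$ with law $\mu$, a word $v\in\W(\delta)$ with probability $p_v$, and two random words $w,w'$ of length $kL$. Both $Y=\varphi_v(X)$ and $\varphi_w(Y)$ have law $\mu$.

Put $x_v=\varphi_v(0)$ and $\nu_v=g_v\mu$, where $g_v=(\varphi_v-x_v)/\delta$. Linearising $\varphi_w$ at $x_v$ and averaging over $X$ gives
\begin{equation}\label{e:average}
|\widehat\mu(\xi)|\le\E|\widehat{\nu_v}(t)|+\OO(|\xi|^{-1/3}),\qquad\text{where }t=\xi\delta\varphi_w'(x_v).
\end{equation}
Note that $|\xi|^{1/5}\le|t|\le|\xi|^{1/3}$. Define $t'$ in the same way from $v$ and $w'$. We claim that
\begin{equation}\label{e:collision}
\PP(|t-t'|\le1)\preceq|\xi|^{-\epsilon},\qquad\text{where }\epsilon=s^2/20.
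\end{equation}

Let $\Theta=\log|\varphi_w'/\varphi_{w'}'|$, so that $\Theta'=h_w-h_{w'}$ and $\Theta''$ are $\OO(1)$. If $|t-t'|\le1$, then $\Theta(x_v)=\OO(|\xi|^{-1/5})$, and hence $|\Theta(Y)|\le C|\xi|^{-1/5}$ for a constant $C$. Put $\beta=|\xi|^{-s/20}$. Conditioning on $Y$ and $w'$, Lemma~\ref{l:nonconc} gives
\[
\PP(|\Theta'(Y)|\le\beta)\preceq\beta^s=|\xi|^{-\epsilon}.
\]
Next fix $w$ and $w'$, and divide $[0,1]$ into $\OO(1/\beta)$ intervals on each of which $\Theta'$ varies by at most $\beta/2$. If $|\Theta'|>\beta$ somewhere in one of these, then $|\Theta|\le C|\xi|^{-1/5}$ holds there only on a subinterval of length $\OO(|\xi|^{-1/5}/\beta)$. By \eqref{e:frostman},
\[
\PP\big(|\Theta'(Y)|>\beta,\ |\Theta(Y)|\le C|\xi|^{-1/5}\big)\preceq\beta^{-1-s}|\xi|^{-s/5}\le|\xi|^{-s/10}.
\]
This proves \eqref{e:collision}.

By \eqref{e:cut}, Lemma~\ref{l:flat} applies to all the $g_v$ with a single value of $c$. Take $n$ from that lemma for the present $\epsilon$, and let
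\[
P_{v,j}=\PP(\lfloor t\rfloor=j\mid v),\qquad M_{v,j}=\max_{[j,j+1]}|\widehat{\nu_v}|^{2n+1}\le1.
\]
The Cauchy--Schwarz inequality, with sums over $|j|\le2|\xi|^{1/3}$, gives
\[
\E|\widehat{\nu_v}(t)|^{2n+1}\le\Big(\E\sum_jP_{v,j}^2\Big)^{1/2}\Big(\E\sum_jM_{v,j}\Big)^{1/2}\preceq|\xi|^{-\epsilon/2}|\xi|^{\epsilon/6}.
\]
Here we used \eqref{e:collision} for the first factor and Lemma~\ref{l:flat} for the second. The theorem follows from Jensen's inequality and \eqref{e:average}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Outline}
We first write $\mu$ as an average of laws of random sums $\sum_n\epsilon_n\rho_n$ with digits $\epsilon_n\in\{0,1\}$, each supported in a vertical line. After linearising $F$, averaging over the late digits produces a product of cosines. The frequency at which this product is evaluated depends on the early digits. Since $\partial_y^2F\ne0$, the first $k$ digits give $2^k$ well-separated frequencies. Lemma~\ref{l:cosine} shows that the sum of a high power of the product over these frequencies is typically much smaller than $2^k$.

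\subsection{Disintegrating the measure}

\begin{lemma}\label{l:disint}
There is a probability space $\Omega$, and for each $\omega\in\Omega$ there are a point $(x_\omega,y_\omega)\in[0,1]^{d+1}$ and non-zero real numbers $\rho_0,\rho_1,\dots$, with the following properties.
\begin{enumerate}
\item[(a)] For every $\omega$ and every $(\epsilon_n)\in\{0,1\}^\N$, the number $Y=y_\omega+\sum_{n\ge1}\epsilon_n\rho_n$ lies in $[0,1]$. If the digits $\epsilon_n$ are uniform and independent of each other and of $\omega$, then $(x_\omega,Y)$ has law $\mu$.
\item[(b)] The number $\rho_0$ does not depend on $\omega$. The ratios $K_n=|\rho_{n-1}/\rho_n|$ are independent and identically distributed, $K_n\ge3$, and $\E K_1^\theta<\infty$ for some $0<\theta\le\min\{1,\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take letters $a,b$ such that $\psi_a=\psi_b$ and $\gamma_a,\gamma_b$ have different fixed points. Choose $L$ with $|r_a|^L\le1/3$. The words $u_0=a^Lb$ and $u_1=ba^L$ have the same base map, the same probability $p_*$, and the same ratio $r_*$, with $|r_*|\le1/3$. Commuting contractions have the same fixed point, so the constant $D=\gamma_{u_1}-\gamma_{u_0}$ is non-zero.

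Read a random infinite word in blocks of length $L+1$. Call a block \emph{ordinary} if it is neither $u_0$ nor $u_1$, and cut after every block that is not ordinary. Almost surely this produces a sequence of pieces $W_1u_{\epsilon_1},W_2u_{\epsilon_2},\dots$, where each $W_n$ is a possibly empty string of ordinary blocks. The pieces are independent, and each equals $Wu_\epsilon$ with probability $p_Wp_*$. This does not depend on $\epsilon$, so the digits $\epsilon_n$ are uniform and independent of each other and of $\omega=(W_n)_{n\ge1}$.

We have
\[
\varphi_{Wu_\epsilon}(x,y)=\big(\psi_{Wu_0}(x),\ \gamma_{Wu_0}(y)+\epsilon r_WD\big).
\]
Composing these maps shows that the point coded by our word is $(x_\omega,y_\omega+\sum_n\epsilon_n\rho_n)$, where $(x_\omega,y_\omega)$ is the point coded when all digits are $0$, and
\[
\rho_n=\frac{D}{r_*}\prod_{i=1}^n(r_{W_i}r_*).
\]
This proves (a). The ratios $K_n=|r_{W_n}r_*|^{-1}\ge3$ are independent and identically distributed, and
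\[
\E K_1^\theta=2p_*|r_*|^{-\theta}\sum_{j\ge0}\Big(\sum_{w\text{ ordinary}}p_w|r_w|^{-\theta}\Big)^j.
\]
By \eqref{e:moment} and dominated convergence, the inner sum tends to $1-2p_*<1$ as $\theta\downarrow0$. So the series converges for small $\theta$.
\end{proof}

\subsection{Decay along separated frequencies}

\begin{lemma}\label{l:cosine}
Let $\rho_\ell,\dots,\rho_N$ be non-zero real numbers, and put $K_n=|\rho_{n-1}/\rho_n|$. Let $T\subset\R$ be a finite set such that
\[
|\rho_N|\,|t-t'|\le\tfrac12<|\rho_\ell|\,|t-t'|\quad\text{for all distinct }t,t'\in T.
\]
Then, for every $q>0$,
\[
\sum_{t\in T}\ \prod_{n=\ell+1}^N|\cos(\pi\rho_nt)|^q\le\prod_{n=\ell+1}^N\Big(1+\frac{4K_n}{\sqrt q}\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha_n(t)\in[-\frac12,\frac12)$ be congruent to $\rho_nt$ modulo one, and let $d_n(t)$ be an integer nearest to $2K_n\alpha_n(t)$.

The map $t\mapsto(d_{\ell+1}(t),\dots,d_N(t))$ is injective on $T$. Indeed, given $t\ne t'$, let $n$ be the first index with $|\rho_n||t-t'|\le\frac12$. Then $n>\ell$ and
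\[
\frac1{2K_n}<|\rho_nt-\rho_nt'|\le\frac12.
\]
Hence $|\alpha_n(t)-\alpha_n(t')|>1/(2K_n)$, and so $d_n(t)\ne d_n(t')$.

An integer nearest to $z$ has modulus at most $2|z|$, so $|d_n(t)|\le4K_n|\alpha_n(t)|$. Since $\cos(\pi\alpha)\le e^{-4\alpha^2}$ for $|\alpha|\le\frac12$, it follows that $|\cos(\pi\rho_nt)|\le\exp(-d_n(t)^2/(4K_n^2))$. By injectivity, the sum over $T$ is at most the sum over all strings of integers, which is
\[
\prod_{n=\ell+1}^N\ \sum_{j\in\Z}e^{-qj^2/(4K_n^2)}\le\prod_{n=\ell+1}^N\Big(1+\int_\R e^{-qx^2/(4K_n^2)}\,dx\Big).
\]
The integral equals $2\sqrt\pi K_n/\sqrt q\le4K_n/\sqrt q$.
\end{proof}

\subsection{Decay of non-linear images}

\begin{prop}\label{p:decay}
There exist $C\ge1$ and $0<\eta\le\min\{1/4,\tau/2\}$ such that
\[
\Big|\int e(f)\,d\mu\Big|\le C\lambda^{-\eta}
\]
whenever $\lambda\ge1$, the functions $f,\partial_yf,\partial_y^2f$ are continuous, and $\lambda\le|\partial_y^2f|\le\lambda^{5/4}$ on $[0,1]^{d+1}$.
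\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{l:disint}, and write $\E_\epsilon$ for expectation over the digits with $\omega$ fixed. Define $c>0$ by $(\E K_1^\theta)^c=e^{\theta/6}$. By dominated convergence we can fix $q\ge1/\theta$ such that
\begin{equation}\label{e:q}
\E\big(1+4K_1/\sqrt q\big)^\theta\le2^{c\theta/4}.
\end{equation}
We may assume that $\lambda$ is large in terms of $\mu$. Put
\[
k=\lfloor c\log\lambda\rfloor,\qquad N=\lceil2\log\lambda\rceil,
\]
so that $|\rho_N|\le3^{-N}|\rho_0|\le\frac12\lambda^{-5/4}$. Call $\omega$ \emph{good} if $|\rho_k|\ge\lambda^{-1/3}$. By Markov's inequality,
\begin{equation}\label{e:bad}
\PP(\omega\text{ is not good})\le\lambda^{-\theta/3}|\rho_0|^{-\theta}(\E K_1^\theta)^k\preceq\lambda^{-\theta/6}.
\end{equation}

\smallskip
\noindent\textbf{Part 1. Averaging over the late digits.}
Fix a good $\omega$ and put $g(y)=f(x_\omega,y)$. Let $\ell$ be the last index with $|\rho_\ell|>\lambda^{-2/3}$, so that $k\le\ell<N$. Write $Y=U+V$, where
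\[
U=y_\omega+\sum_{n=1}^{\ell}\epsilon_n\rho_n,\qquad V=\sum_{n>\ell}\epsilon_n\rho_n.
\]
Both $U$ and $Y$ lie in $[0,1]$, and $|V|\le\frac32\lambda^{-2/3}$. Taylor's theorem gives
\[
g(Y)=g(U)+g'(U)V+\OO(\lambda^{-1/12}).
\]
Now $U$ and $V$ are independent, and $|\E_\epsilon e(tV)|=\prod_{n>\ell}|\cos(\pi\rho_nt)|$ for each $t\in\R$. Hence
\begin{equation}\label{e:linear}
|\E_\epsilon e(g(Y))|\le\E_\epsilon\Pi(g'(U))+\OO(\lambda^{-1/12}),\quad\text{where }\Pi(t)=\prod_{n=\ell+1}^N|\cos(\pi\rho_nt)|.
\end{equation}

\smallskip
\noindent\textbf{Part 2. Averaging over the early digits.}
Fix $\epsilon_{k+1},\dots,\epsilon_\ell$ and let $\epsilon_1,\dots,\epsilon_k$ vary. Since every $K_n\ge3$, the resulting $2^k$ values of $U$ are at least $|\rho_k|/2\ge\frac12\lambda^{-1/3}$ apart. By the mean value theorem, any two of the corresponding values $t,t'$ of $g'(U)$ satisfy
\[
\frac1{2|\rho_\ell|}<\frac{\lambda^{2/3}}2\le|t-t'|\le\lambda^{5/4}\le\frac1{2|\rho_N|}.
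\]
So Lemma~\ref{l:cosine} applies to these $2^k$ frequencies. Averaging over $\epsilon_{k+1},\dots,\epsilon_\ell$ and using Jensen's inequality, we obtain
\begin{equation}\label{e:Z}
\big(\E_\epsilon\Pi(g'(U))\big)^q\le\E_\epsilon\Pi(g'(U))^q\le Z\coloneqq2^{-k}\prod_{n=1}^N\Big(1+\frac{4K_n}{\sqrt q}\Big).
\end{equation}

\smallskip
\noindent\textbf{Part 3. Averaging over $\omega$.}
The variable $Z$ is defined for every $\omega$, and $k$ and $N$ are deterministic. Independence of the $K_n$ and \eqref{e:q} give
\[
\E Z^\theta\le2^{-k\theta+Nc\theta/4}\preceq\lambda^{-c\theta(\log2)/2}.
\]
As $q\theta\ge1$, Jensen's inequality gives $\E Z^{1/q}\le(\E Z^\theta)^{1/(q\theta)}$. Combining this with \eqref{e:bad}, \eqref{e:linear} and \eqref{e:Z}, we conclude that
\[
\Big|\int e(f)\,d\mu\Big|\preceq\lambda^{-\theta/6}+\lambda^{-1/12}+\lambda^{-c(\log2)/(2q)}.
\]
Take $\eta=\min\{\theta/6,\ 1/12,\ c(\log 2)/(2q)\}$.
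\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $C$ and $\eta$ from Proposition~\ref{p:decay}. For (i), put $\lambda=m|\xi|$. If $\lambda<1$ or $M/m>\lambda^{1/4}$, then the asserted bound is at least $1$ and there is nothing to prove. Otherwise the proposition applies to $f=\xi F$.

For (ii), choose $m>0$ such that $|\partial_y^2F|\ge m$ on a neighbourhood of the compact set $\supp\mu$, and let $M=\max|\partial_y^2F|$. Each set $\varphi_w([0,1]^{d+1})$ meets $\supp\mu$. By uniform contraction, there is $n$ such that all these sets with $w\in\A^n$ lie in the neighbourhood. For such $w$,
\[
mr_w^2\le|\partial_y^2(F\circ\varphi_w)|\le Mr_w^2.
\]
Applying (i) to each term of $F\mu=\sum_{w\in\A^n}p_w(F\circ\varphi_w)\mu$ gives
\[
|\widehat{F\mu}(\xi)|\le C(M/m)^{4\eta}(m|\xi|)^{-\eta}\Big(\sum_{a\in\A}p_a|r_a|^{-2\eta}\Big)^n.
\]
The sum is finite by \eqref{e:moment}, because $2\eta\le\tau$.
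\end{proof}

\section{Future directions}\label{s:future}

The proof of Lemma~\ref{l:cosine} finds a scale at which two given frequencies have different codes. In higher dimensions the digits must also point in a direction that detects the difference between the frequencies.

\begin{question}
Is there a version of Lemma~\ref{l:cosine} for similarities of $\R^n$ with non-commuting rotation parts that could replace the flattening theorem in \cite{BY}?
\end{question}

Theorem~\ref{t:main} allows countably many maps, whereas our proof of Theorem~\ref{t:conformal} uses the lower bound $r_{\min}$ at every scale.

\begin{question}
Can the argument of Section~\ref{s:analytic} be adapted to countable analytic systems with bounded distortion, under a moment condition like \eqref{e:moment}?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABS} A. Algom, S. Baker, P. Shmerkin, \textit{On normal numbers and self-similar measures}, Adv. Math. \textbf{399} (2022), 108276.

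\bibitem{ACWW} A. Algom, Y. Chang, M. Wu, Y.-L. Wu, \textit{Van der Corput and metric theorems for geometric progressions for self-similar measures}, Math. Ann. \textbf{393} (2025), 183--214.

\bibitem{AHW} A. Algom, F. Rodriguez Hertz, Z. Wang, \textit{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

\bibitem{BB} S. Baker, A. Banaji, \textit{Polynomial Fourier decay for fractal measures and their pushforwards}, Math. Ann. \textbf{392} (2025), 209--261; arXiv:2401.01241.

\bibitem{BKS} S. Baker, O. Khalil, T. Sahlsten, \textit{Fourier decay from $L^2$-flattening}, arXiv:2407.16699.

\bibitem{BS} S. Baker, T. Sahlsten, \textit{Spectral gaps and Fourier dimension for self-conformal sets with overlaps}, arXiv:2306.01389.

\bibitem{BY} A. Banaji, H. Yu, \textit{Fourier transform of nonlinear images of self-similar measures: qualitative aspects}, arXiv:2606.09743.

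\bibitem{BD} J. Bourgain, S. Dyatlov, \textit{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. \textbf{27} (2017), 744--771.

\bibitem{CG} Y. Chang, X. Gao, \textit{Fourier decay bound and differential images of self-similar measures}, arXiv:1710.07131.

\bibitem{Erdos} P. Erd\H{o}s, \textit{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. \textbf{62} (1940), 180--186.

\bibitem{Feller} W. Feller, \textit{An introduction to probability theory and its applications, Vol.~II}, 2nd ed., Wiley, New York, 1971.

\bibitem{FL} D.-J. Feng, K.-S. Lau, \textit{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. \textbf{92} (2009), 407--428.

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin, A. Yavicoli, \textit{$L^q$ dimensions and projections of random measures}, Nonlinearity \textbf{29} (2016), 2609--2640.

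\bibitem{Hochman} M. Hochman, \textit{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{Hoe} W. Hoeffding, \textit{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kahane} J.-P. Kahane, \textit{Sur la distribution de certaines s\'eries al\'eatoires}, Bull. Soc. Math. France, M\'em. \textbf{25} (1971), 119--122.

\bibitem{Kau} R. Kaufman, \textit{On Bernoulli convolutions}, Contemp. Math. \textbf{26} (1984), 217--222.

\bibitem{Khalil} O. Khalil, \textit{Exponential mixing via additive combinatorics}, arXiv:2305.00527.

\bibitem{Leclerc} G. Leclerc, \textit{Nonlinearity, fractals, Fourier decay: harmonic analysis of equilibrium states for hyperbolic dynamical systems}, arXiv:2410.15476.

\bibitem{LPS} G. Leclerc, S. Paukkonen, T. Sahlsten, \textit{Fourier decay in parabolic $C^{1+\alpha}$ systems with overlaps}, arXiv:2505.15468.

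\bibitem{LS} F. Lequen, T. Sahlsten, \textit{Quantitative Fourier decay for Patterson--Sullivan measures of dimension larger than $1/2$}, arXiv:2607.18010.

\bibitem{Milnor} J. Milnor, \textit{Dynamics in one complex variable}, 3rd ed., Princeton University Press, Princeton, 2006.

\bibitem{MS} C. Mosquera, P. Shmerkin, \textit{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 823--834.

\bibitem{RS} E. Rossi, P. Shmerkin, \textit{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. \textbf{36} (2020), 2217--2236.

\bibitem{Tsujii} M. Tsujii, \textit{On the Fourier transforms of self-similar measures}, Dyn. Syst. \textbf{30} (2015), 468--484.

\end{thebibliography}

\end{document}
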